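\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{rem}[prp]{Remark}
\newtheorem{exa}[prp]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\e}{\varepsilon}
\newcommand{\GG}{{\mathbf G}}
\newcommand{\NN}{{\mathbf N}}
\newcommand{\pH}{{}^{p}\!H}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\newcommand{\IC}{{\rm IC}}
\newcommand{\GL}{{\rm GL}}

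\title{Monodromy representations of polynomial maps, Newton polyhedra and perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every polynomial that is non-degenerate at infinity, we express the characteristic polynomial of the monodromy along an arbitrary loop, on each single cohomology group of the general fiber, in terms of the faces of the Newton polyhedron. This refines the zeta function formulas of Libgober--Sperber and Matsui--Takeuchi, and no convenience is assumed. For generic coefficients we also find the irreducible constituents and the reductive part of the algebraic monodromy group, provided that the exponents on each relevant face include an interior point and generate its lattice.
\end{abstract}

\section{Introduction}\label{sec:1}

A non-constant polynomial $f\colon\CC^n\to\CC$ is a locally trivial fibration over the complement of a finite set, and the smallest such set is its bifurcation set $B_f$. If $F$ is a general fiber, parallel transport gives representations
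\begin{equation}
\Psi_j\colon\pi_1(\CC\setminus B_f)\longrightarrow\GL(H^j(\CC^n,F)),\qquad H^j(\CC^n,F)\simeq\widetilde H^{j-1}(F).
\end{equation}
We ask how much of them can be read off from the Newton polyhedron $\Gamma$ of $f$ at infinity, when $f$ is non-degenerate at infinity.

The known formulas concern two kinds of loops: a large circle $\alpha_\infty$, and a small circle $\alpha_b$ around a value $b$. For convenient $f$, Libgober and Sperber \cite{LS} computed the monodromy zeta function $\zeta_f^\infty$ along $\alpha_\infty$. Matsui and Takeuchi \cite[Theorem 3.5]{MT1} weakened convenience to a condition $(\ast)$, which asks that $\Gamma$ meet each coordinate subspace in $\{0\}$ or in a polytope of full dimension. They also showed that the zeta function $\zeta_f^b$ along $\alpha_b$ has no contribution from infinity if $f$ is convenient, and they computed $\zeta_f^b$ for non-convenient $f$ under a further non-degeneracy condition along the fiber. For convenient $f$, the Jordan form along $\alpha_\infty$ is also known \cite{MT2,St}, and tori are treated in \cite{Wa}. If $f$ is not convenient, $F$ may have cohomology in several degrees, and these cancel in the zeta function. Takeuchi and Tib\u ar \cite{TT} avoid the cancellation by excluding a finite set of eigenvalues. For the lower degrees, Maxim and Messina \cite{MM} give bounds valid for general polynomials.

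In this paper we treat all degrees and all loops at once. Let $\sigma$ be the cone spanned by $\Gamma$. Each face $\tau$ of $\sigma$ gives a Laurent polynomial $f_\tau$ on a torus $T_\tau$, and a monodromy representation $\Psi_\tau$ on the middle cohomology of $T_\tau$ relative to a fiber of $f_\tau$. In Theorem \ref{thm:main} we prove that
\begin{equation}\label{eq:intro}
\det(1-t\Psi_j(\alpha))=\prod_{\tau}\det(1-t\Psi_\tau(\alpha))^{e^j_\tau}
\end{equation}
for every $j$ and every loop $\alpha$. The integers $e^j_\tau$ depend only on $\sigma$, and we compute them from explicit finite complexes. Non-degeneracy at infinity is the only hypothesis. In Section \ref{sec:4} we evaluate \eqref{eq:intro} on $\alpha_\infty$ and $\alpha_b$. We obtain a Libgober--Sperber formula for each single degree, and a formula along $\alpha_b$ which allows singularities at infinity. Their alternating products contain both parts of \cite[Theorem 3.5]{MT1}.

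In Section \ref{sec:5} we turn to the representation itself. Up to trivial constituents, the semisimplification of $\Psi_j$ is that of a sum $\bigoplus_\tau W_\tau^{\oplus m^j_\tau}$, where $W_\tau$ is the vanishing intersection cohomology of the compactified fiber of $f_\tau$. Suppose that the coefficients of $f$ are generic and that the faces which occur are \emph{full}: their exponents include an interior point and generate the lattice. We prove in Theorem \ref{thm:group} that the $W_\tau$ are then irreducible, and that the Zariski closure of the image of $\Psi_j$, modulo its unipotent radical, is
\begin{equation}
\prod_{\tau\ne0,\ m^j_\tau>0}\GG_\tau,\qquad
\GG_\tau=\begin{cases}\text{a symmetric group}&(\dim\tau=1),\\ {\rm Sp}(W_\tau)&(\dim\tau\text{ even}),\\ {\rm O}(W_\tau)&(\dim\tau\geq3\text{ odd}).\end{cases}
\end{equation}
Fullness cannot simply be dropped (Remark \ref{rem:hollow}). We determine the unipotent radical only for convenient $f$ (Corollary \ref{cor:conv}).

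Several ideas come from earlier work. We factor $f$ through an affine toric variety, on which it becomes cohomologically tame in the sense of Sabbah \cite{Sab}. Perverse sheaves on singular toric varieties were applied to bifurcation values by Takeuchi \cite{Ta}. Composition factors of direct images from a torus were computed by Reichelt and Walther \cite{RW}, and zeta functions around discriminants of systems on a torus by Esterov and Gusev \cite{EG}. The model in Lemma \ref{lem:model} is a variant of the skeleton of Ruddat, Sibilla, Treumann and Zaslow \cite{RSTZ}. Section \ref{sec:5} follows Deligne's strategy for Lefschetz pencils \cite{De1,De2}. His irreducibility argument does not apply there, because the discriminant has several components, and we use a Jordan block count instead.

\section{Preliminary notions and results}\label{sec:2}

Sheaves have complex coefficients unless stated otherwise. For constructible and perverse sheaves we refer to \cite{BBD,Di,KS}.

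\begin{dfn}
Let $g$ be a holomorphic function on a complex space, $p$ a point and $K$ a constructible complex. We put
\begin{equation}
\varphi_{g,p}(K)=\varinjlim_{U\ni p}R\Gamma\bigl(U,\,U\cap\{\re(g-g(p))>0\};K\bigr).
\end{equation}
This is the stalk of the vanishing cycle complex, normalized so as to preserve perversity. Multiplying $g-g(p)$ by $e^{-i\theta}$ for $0\le\theta\le2\pi$ defines its monodromy $\Phi$.
\end{dfn}

We use the following standard facts.
\begin{enumerate}
\item[(V1)] Let $K$ be constructible for a Whitney stratification. Then $\varphi_{g,p}(K)=0$ unless $p$ is a stratified critical point, that is, a critical point of $g$ on its stratum. If $p$ is isolated among these points, $\varphi_{g,p}$ is an exact functor from perverse sheaves to vector spaces, and $H^j\varphi_{g,p}(K)=\varphi_{g,p}(\pH^jK)$. Vanishing cycles commute with proper direct images.
\item[(V2)] Let $K$ be a constructible complex on $\CC_z$ which is locally constant off a finite set $\Sigma$. A distinguished system of paths from $z_0\notin\Sigma$ to $\Sigma$ gives $R\Gamma(\CC,z_0;K)\simeq\bigoplus_{b\in\Sigma}\varphi_{z,b}(K)$. The corresponding simple loop $\alpha_b$ acts trivially on the sum of the summands other than the $b$-th, and by $\Phi$ on the quotient.
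\item[(V3)] There is an isomorphism $\varphi_{g_1+g_2,(p_1,p_2)}(K_1\boxtimes K_2)\simeq\varphi_{g_1,p_1}(K_1)\otimes\varphi_{g_2,p_2}(K_2)$ compatible with monodromy \cite{Ma}.
\end{enumerate}

\begin{lem}\label{lem:const}
Let $g_s$, $0\le s\le1$, be a smooth family of holomorphic functions vanishing at $p$. Suppose that, in a fixed neighborhood of $p$, no $g_s$ has a stratified critical point other than $p$. Then $\varphi_{g_s,p}(K)$ and its monodromy are independent of $s$.
\end{lem}

\begin{proof}
Choose a Milnor ball $B$ and a Milnor disc $D$ for $g_{s_0}$. For $s$ near $s_0$, the fibers of $g_s$ over $D$ remain transversal to $\partial B$ on each stratum. By Thom's isotopy lemma, the pairs $(B\cap g_s^{-1}(D),B\cap g_s^{-1}(z))$ form a locally trivial family in $s$ and $z\in\partial D$. Their cohomology is $\varphi_{g_s,p}(K)$, since $p$ is the only critical point.
\end{proof}

The next two results are needed only in Section \ref{sec:5}. The first combines Brylinski's theorem on the Radon transform \cite{Bry} with the decomposition theorem \cite{BBD}; see also \cite[Chapter IV]{KW}.

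\begin{thm}\label{thm:radon}
Let $Y\subsetneq\PP^N$ be irreducible of dimension $k\geq1$, and let $U$ be the space of hyperplanes transversal to a Whitney stratification of $Y$. For $H\in U$, let $W\subset IH^{k-1}(Y\cap H)$ be the orthogonal complement of the image of $IH^{k-1}(Y)$. If $W\neq0$, it is an irreducible representation of $\pi_1(U)$. In this case the direct image to the dual projective space of the intersection complex of the universal hyperplane section is the sum of $\IC(W)$ and shifted constant sheaves.
\end{thm}

\begin{prp}\label{prp:groups}
Let $\NN\subset\GL(W)$ be an irreducible group preserving a non-degenerate alternating (resp.\ symmetric) form. Suppose that $\NN$ is generated by elements $\omega$ with $\rank(\omega-1)=1$, and that its Zariski closure contains a unipotent element other than $1$. Then this closure is ${\rm Sp}(W)$ (resp.\ ${\rm O}(W)$).
\end{prp}

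\begin{proof}
In the alternating case the generators are transvections, and the claim is \cite[Lemme 5.11]{De1}. In the symmetric case they are reflections. The identity component $G^\circ$ of the closure is reductive and is not a torus. Its isotypic components in $W$ are permuted transitively by $\NN$. A reflection can move such a component only if it is a line, and then $G^\circ$ would be a torus. Hence $W=W'\otimes W''$, where $G^\circ$ acts irreducibly on $W'$ and trivially on $W''$, and $\dim W'\geq2$. Each element of $\NN$ is a tensor product of two operators. For a reflection this forces $\dim W''=1$. So ${\rm Lie}\,G^\circ$ is irreducible, and it is semisimple because it preserves the form. An irreducible semisimple Lie algebra normalized by a reflection is $\mathfrak{sl}(W)$ or $\mathfrak{so}(W)$ \cite[Theorem 1.4]{Ka}. The claim follows.
\end{proof}

Finally we fix the notation for polynomials. Write $f=f(0)+\sum_{a\in A}c_ax^a$, where $A\subset\ZZ_+^n\setminus\{0\}$ is non-empty and all $c_a\neq0$. Put $\Gamma=\conv(A\cup\{0\})$ and $\sigma=\RR_+\Gamma$.

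\begin{dfn}[\cite{Ko}]
The polynomial $f$ is \emph{non-degenerate at infinity} if, for every face $\gamma$ of $\Gamma$ with $0\notin\gamma$, the equation $\sum_{a\in A\cap\gamma}c_ax^a=0$ defines a smooth reduced hypersurface in $(\CC^*)^n$. It is \emph{convenient} if $\sigma=\RR_+^n$.
\end{dfn}

For a face $\tau$ of $\sigma$, including $0$ and $\sigma$, we put
\[
\Gamma_\tau=\Gamma\cap\tau,\quad M_\tau=\ZZ^n\cap\RR\tau,\quad T_\tau=\Spec\CC[M_\tau],\quad f_\tau=f(0)+\sum_{a\in A\cap\tau}c_ax^a .
\]
We regard $f_\tau$ as a function on $T_\tau$. Let $S_\tau\subset\{1,\dots,n\}$ be the set of coordinates which do not vanish identically on $\tau$. We call $\tau$ a \emph{coordinate face} if $\dim\tau=|S_\tau|$. Let $\Sigma$ be the finite set of critical values of all the $f_\tau$, including $f(0)$ for $\tau=0$. We put $\Pi=\pi_1(\CC\setminus\Sigma,z_0)$ for a general point $z_0$.

For a facet $\gamma$ of a lattice polyhedron, $d_\gamma$ denotes its lattice distance from the origin and $\Vol(\gamma)$ its normalized volume. We set $L_0(t)=1-t$, and for $\tau\neq0$
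\begin{equation}
L_\tau(t)=\prod_\gamma(1-t^{d_\gamma})^{\Vol(\gamma)},
\end{equation}
where $\gamma$ runs over the facets of $\Gamma_\tau$ not containing $0$. Thus $\deg L_\tau=\Vol(\Gamma_\tau)$.

\begin{thm}[{\cite{LS}, \cite[proof of Theorem 3.5 (i)]{MT1}}]\label{thm:LS}
If $f$ is non-degenerate at infinity and $\tau\neq0$, the monodromy zeta function at infinity of $f_\tau\colon T_\tau\to\CC$ is $L_\tau(t)^{(-1)^{\dim\tau-1}}$.
\end{thm}

\section{Monodromy representations and Newton polyhedra}\label{sec:3}

From now on $f$ is non-degenerate at infinity. We first define the exponents in \eqref{eq:intro}.

\begin{dfn}\label{dfn:complex}
Let $Z=(\CC^*)^r\times\CC^m$, and let $B$ be a finite family of exponents in $\ZZ^r\times\ZZ_+^m$ contained in an open half-space. Given $h\colon B\to\RR$ and $s>0$, let $\Delta$ consist of the subsets $\delta\subset B$ for which some $w\in\RR^{r+m}$ satisfies
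\[
\langle w,a\rangle+sh(a)\geq1\quad(a\in B),\qquad\text{with equality for }a\in\delta .
\]
We take $h$ generic and $s$ small. Then $\Delta$ is a regular triangulation of the union of the compact faces of $\conv B+\RR_+B$. Its simplices are linearly independent, and it does not change when $h$ is slightly perturbed or $s$ is decreased \cite[Chapter 7]{GKZ}.

For $\delta\in\Delta$, including $\delta=\emptyset$, let $K_\delta$ be the product of the circles $|x_i|=1$ over those $i$ for which $i\le r$ or $x_i$ occurs in some $x^a$ with $a\in\delta$. Put
\[
G_\delta=\{\theta\in K_\delta\mid\theta^a=1\ (a\in\delta)\},\qquad
C^{p,q}=\bigoplus_{\delta\in\Delta,\ |\delta|=p}H^q(G_\delta).
\]
The alternating sum of the pull-backs along the projections $G_\delta\to G_{\delta'}$, for $\delta'\subset\delta$, makes each $C^{\bullet,q}$ a complex.
\end{dfn}

These complexes are explicit. If $L$ is the character group of $G_\delta$, then $H^q(G_\delta)=\CC[L_{\rm tors}]\otimes\bigwedge^q(L\otimes\CC)$.

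For a face $\tau$ of $\sigma$, we apply Definition \ref{dfn:complex} to
\[
Z_\tau=\{x\in\CC^n\mid x_i\neq0\ (i\in S_\tau),\ x^v=1\ (v\in M_\tau)\}\simeq(\CC^*)^{|S_\tau|-\dim\tau}\times\CC^{n-|S_\tau|}
\]
and the monomials $x^a$ with $a\in A\setminus\tau$. We call the resulting complexes $C_\tau^{\bullet,q}$.

Let $\bar a$ be the class of $a$ modulo $M_\tau$. For $\tau\subsetneq\tau'$, consider the polyhedron
\[
\Gamma_{\tau,\tau'}=\conv\{\bar a\mid a\in A\cap\tau',\ a\notin\tau\}+\tau'/\tau
\]
with the lattice $M_{\tau'}/M_\tau$. We put $V_{\tau,\tau'}(t)=\prod_\gamma(1-t^{d_\gamma})^{\Vol(\gamma)}$, where $\gamma$ runs over its compact facets. We also put $V_{\tau,\tau}(t)=1-t$.

\begin{dfn}\label{dfn:e}
The integers $e^j_\tau$ are defined, by descending induction on $\tau$, by
\begin{equation}\label{eq:e}
\sum_{\tau'\supset\tau}(\deg V_{\tau,\tau'})\,e^j_{\tau'}=\sum_{p+q=j-\dim\tau}\dim H^p(C_\tau^{\bullet,q}).
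\end{equation}
\end{dfn}

Let $\Psi_\tau$ be the monodromy representation on $E_\tau=H^{\dim\tau}(T_\tau,f_\tau^{-1}(z_0))$. For $\tau=0$ it is the trivial representation of dimension one.

\begin{thm}\label{thm:main}
The integers $e^j_\tau$ depend only on the cone $\sigma\subset\RR^n_+$. All $\Psi_j$ and $\Psi_\tau$ are representations of $\Pi$, and in the Grothendieck group of such representations
\begin{equation}\label{eq:main}
[H^j(\CC^n,F)]=\sum_\tau e^j_\tau\,[E_\tau]\qquad(j\in\ZZ).
\end{equation}
In particular, \eqref{eq:intro} holds for every $j$ and every $\alpha\in\Pi$. Moreover,
\begin{equation}\label{eq:alt}
\sum_j(-1)^je^j_\tau=\begin{cases}(-1)^{\dim\tau}&\text{if $\tau$ is a coordinate face},\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

The proof takes place on $X=\Spec\CC[\sigma\cap\ZZ^n]$, which is the union of the orbits $T_\tau$. The inclusion of semigroups gives a morphism $\pi\colon\CC^n\to X$. We have $f=g\circ\pi$, where $g$ is the function on $X$ whose restriction to $T_\tau$ is $f_\tau$. The orbits form a Whitney stratification.

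\begin{prp}\label{prp:exact}
The function $g$ has finitely many stratified critical points. If $K$ is constructible for the orbits, $Rg_*K$ is locally constant off $\Sigma$. The functor
\[
\mathcal R(P)=H^0(\CC,z_0;Rg_*P),
\]
from perverse sheaves constructible for the orbits to representations of $\Pi$, is exact. As a vector space, $\mathcal R(P)\simeq\bigoplus_p\varphi_{g,p}(P)$. Finally, $H^j(\CC,z_0;Rg_*K)=\mathcal R(\pH^jK)$.
\end{prp}

\begin{proof}
Let $\overline X\supset X$ be the projective toric variety of $\Gamma$. The polynomials $f-z$ are sections of its polarization. Let $\mathcal X\subset\overline X\times\CC_z$ be their common family of zero sets. It contains $X$ as the graph of $g$, which is an open subset; we call the inclusion $\iota$.

An orbit in $\overline X\setminus X$ corresponds to a face of $\Gamma$ not containing $0$. On it, the section $f-z$ is independent of $z$ and vanishes transversally. Hence the orbits induce a Whitney stratification of $\mathcal X$, and the proper function $z$ is a submersion on every stratum outside $X$.

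The stratified critical locus of $z$ is closed and lies over the finite set $\Sigma$. So it is a compact algebraic subset of the affine variety $X$, hence finite. The complex $R\iota_*K$ is constructible for this stratification. All assertions now follow from (V1) and (V2) applied to $Rz_*R\iota_*K=Rg_*K$.
\end{proof}

The right side of \eqref{eq:e} arises from the following model.

\begin{lem}\label{lem:model}
In the situation of Definition \ref{dfn:complex}, put
\[
y_a=e^{-\Lambda h(a)}x^a,\quad u=\sum_{a\in B}y_a,\quad\rho=\max_{a\in B}|y_a|,\quad U=\{\rho<\e\}\subset Z.
\]
If $\Lambda$ is large and then $\e$ is small, we have $H^*(U)\simeq H^*(G_\emptyset)$ and
\begin{equation}\label{eq:model}
H^j(U,U\cap\{\re u>0\})\simeq\bigoplus_{p+q=j}H^p(C^{\bullet,q}),
\end{equation}
compatibly with decreasing $\e$. If $m=0$ and $B$ spans $\RR^r\ne0$, the monodromy on the groups \eqref{eq:model} satisfies
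\begin{equation}\label{eq:var}
\prod_j\det(1-t\Phi\mid H^j)^{(-1)^{j-r}}=\prod_\gamma(1-t^{d_\gamma})^{\Vol(\gamma)},
\end{equation}
where $\gamma$ runs over the compact facets of $\conv B+\RR_+B$.
\end{lem}

\begin{proof}
For $B=\emptyset$ we have $u=0$ and $U=Z$, and there is nothing to prove. Otherwise put $\kappa=1/(2|B|)$ and $U^*=U\cap\{\rho>0\}$. Let $0<\eta<\kappa/2$ be a constant depending only on $B$, to be specified in Step 2.

\emph{Step 1: at each point of $U^*$, the set $\delta=\{a\mid|y_a|>\eta\rho\}$ belongs to $\Delta$.} By continuity we may assume that all $x_i\neq0$. Put $R=-\log\rho$, $w_i=-R^{-1}\log|x_i|$ and $s=\Lambda/R$. Then $\langle w,a\rangle+sh(a)\geq1$ for all $a\in B$. For $a\in\delta$, equality holds after $h(a)$ is decreased by less than $\Lambda^{-1}\log(1/\eta)$. This proves the claim when $\Lambda$ is large and $R\gg\Lambda$. Conversely, the same substitution shows that for every $\delta\in\Delta$ some point of $U^*$ has $|y_a|=\rho$ for all $a\in\delta$.

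\emph{Step 2: a flow.} The open sets
\[
\{|y_a|>\eta\rho\ (a\in\delta),\ |y_a|<2\eta\rho\ (a\notin\delta)\},\qquad\delta\in\Delta,
\]
cover $U^*$, and each $\delta$ is linearly independent. A partition of unity therefore gives a smooth map $\xi\colon U^*\to\CC^{r+m}$ such that
\[
\langle\xi,a\rangle=\bar y_a/|y_a|-1\qquad\text{whenever }|y_a|\geq2\eta\rho .
\]
It is bounded by a constant depending only on $B$. Consider the flow $\dot x_i=\xi_ix_i$ with time $s$, and put $\tilde y_a=e^sy_a$, $\tilde u=e^su$ and $\tilde\rho=e^s\rho$. If $|y_a|\geq2\eta\rho$, then $d\tilde y_a/ds=|\tilde y_a|$. Otherwise $|d\tilde y_a/ds|\le C\eta\tilde\rho$, where $C$ depends only on $B$. We choose $\eta$ with $C\eta|B|<1/4$. Then, almost everywhere on a trajectory,
\begin{equation}\label{eq:flow}
d\tilde\rho/ds\le\tilde\rho,\qquad d(\re\tilde u)/ds\geq\tfrac34\tilde\rho .
\end{equation}
In particular $\rho$ does not increase. As $\xi$ is bounded, the flow is defined on $U^*$ for all $s\geq0$.

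Put $Q=U\cap\{\re u>0\}$, $\Omega_a=U\cap\{\re y_a>\kappa\rho\}$ and $\Omega=\bigcup_a\Omega_a$. On $Q$, the function $q=\re u/\rho$ satisfies $\dot q\geq\frac34-q$ by \eqref{eq:flow}. So $Q$ is forward invariant, and eventually $q>\frac12$, which implies that the point lies in $\Omega$. On $\Omega_a$ we have
\[
\frac{d}{ds}\log\re\tilde y_a\geq1\geq\frac d{ds}\log\tilde\rho .
\]
So $\Omega_a$ is forward invariant and $\tilde\rho\geq\re\tilde y_a$ is bounded below along a trajectory. By \eqref{eq:flow}, the trajectory eventually enters $Q$. Thus the flow carries every compact subset of $Q$ or $\Omega$ into $Q\cap\Omega$. The inclusions of $Q\cap\Omega$ in $Q$ and in $\Omega$ are therefore homotopy equivalences.

\emph{Step 3: the intersections.} Put $\Omega_\delta=\bigcap_{a\in\delta}\Omega_a$, with $\Omega_\emptyset=U$. By Step 1, it is non-empty exactly when $\delta\in\Delta$. Scale to zero the coordinates which do not belong to $K_\delta$. This fixes $y_a$ for $a\in\delta$ and does not increase $\rho$, so it retracts $\Omega_\delta$ into the complex torus with compact part $K_\delta$.

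Taking arguments maps the retract to
\[
\widetilde G_\delta=\{\theta\in K_\delta\mid\re\theta^a>\kappa\ (a\in\delta)\}.
\]
The fibers are convex in the coordinates $\log|x_i|$, and the last assertion of Step 1 provides a section. So $\Omega_\delta\to\widetilde G_\delta$ is a homotopy equivalence. So is the inclusion $G_\delta\subset\widetilde G_\delta$, because $\delta$ is linearly independent. Both maps are compatible with inclusions of simplices and with decreasing $\e$.

\emph{Step 4: conclusion.} By Step 3, the Mayer--Vietoris spectral sequence of $(U,\Omega)$ is that of the diagram $(G_\delta)$, and $E_1^{p,q}=C^{p,q}$. Choose $k>1$ congruent to $1$ modulo the orders of all the groups $\pi_0(G_\delta)$. The maps $\theta\mapsto\theta^k$ act on the diagram, and they act on $C^{p,q}$ as multiplication by $k^q$. Hence the spectral sequence degenerates at $E_2$, which proves \eqref{eq:model}.

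For \eqref{eq:var}, repeat the construction with $e^{-i\theta}y_a$ in place of $y_a$. We get a spectral sequence of local systems on the circle. The monodromy of $\Omega_\delta$ is translation by $\exp(2\pi iw)$, where $w$ is real and $\langle w,a\rangle=1$ for $a\in\delta$. A translation of a compact abelian group of positive dimension has zeta function $1$. The group $G_\delta$ is finite exactly when $|\delta|=r$. Then $\delta$ lies in a compact facet $\gamma$, we have $|G_\delta|=d_\gamma\Vol(\delta)$, and the translation has order $d_\gamma$. Multiplying over all $\delta$ gives \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $P^j=\pH^j(R\pi_*\CC_{\CC^n})$. These perverse sheaves are equivariant for $(\CC^*)^n$, which acts on $X$ with connected stabilizers. So their composition factors are intersection complexes $\IC_\tau$ of orbit closures, with constant coefficients.

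Let $J_\tau$ be the direct image of $\CC_{T_\tau}[\dim\tau]$ on $X$. It is perverse, since the embedding of $T_\tau$ is affine. Its class is $[\IC_\tau]$ plus classes supported on smaller orbits. Hence there are unique integers $\tilde e^j_\tau$, depending only on $\sigma$, such that
\begin{equation}\label{eq:K}
[P^j]=\sum_\tau\tilde e^j_\tau[J_\tau].
\end{equation}
By Proposition \ref{prp:exact}, $\mathcal R(P^j)=H^j(\CC^n,F)$ and $\mathcal R(J_\tau)=E_\tau$. Applying the exact functor $\mathcal R$ to \eqref{eq:K} gives \eqref{eq:main} with $\tilde e$ in place of $e$. It remains to compute $\tilde e$.

Fix $\tau$ and a complement of $M_\tau$ in $\ZZ^n$. The open set $\bigcup_{\tau'\supset\tau}T_{\tau'}$ becomes $T_\tau\times N_\tau$, where $N_\tau$ is the affine toric variety of the cone $\sigma/\tau$. Let $o$ be the vertex of $N_\tau$. Over this open set, $\pi$ is the product of the identity with a map $Z_\tau\to N_\tau$. Each equivariant perverse sheaf $P$ has there the form $\CC[\dim\tau]\boxtimes P_\tau$.

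For $c\in\CC^{A\setminus\tau}$, put $u_c=\sum_ac_ay^{\bar a}$, a function of $y\in N_\tau$. Call $c$ \emph{non-degenerate} if, for each compact face $\gamma$ of $\Gamma_{\tau,\sigma}$, the sum of the terms with $\bar a\in\gamma$ has no critical point on the open orbit of $N_\tau$. (For $\tau=\sigma$ there is no condition.) These $c$ form a dense Zariski open set \cite{Ko}.

If $c$ is non-degenerate, there is a neighborhood of $o$ in which no $u_{c'}$ with $c'$ near $c$ has a stratified critical point other than $o$. Indeed, otherwise the curve selection lemma gives arcs $c'(s)\to c$ and $y(s)\to o$, with $y(s)\neq o$ in a single orbit and
\[
\sum_ac'_a(s)\,y(s)^{\bar a}\,\bar a=0 .
\]
The terms of lowest order in $s$ then give a critical point for some compact face $\gamma$.

Thus $\mu_\tau(P)=\varphi_{u_c,o}(P_\tau)$ is an exact functor. By Lemma \ref{lem:const}, it is independent of the non-degenerate $c$, together with its monodromy. Perturbing $h$, we may take $c_a=e^{-\Lambda h(a)}$. The sets $\{\rho<\e\}$ form a basis of neighborhoods of $o$. So Lemma \ref{lem:model} for $Z_\tau$ shows that $\dim\mu_\tau(P^j)$ is the right side of \eqref{eq:e}. We have $\mu_\tau(J_{\tau'})=0$ unless $\tau'\supset\tau$. In that case, \eqref{eq:var} for the torus with character lattice $M_{\tau'}/M_\tau$ gives
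\begin{equation}\label{eq:muJ}
\det(1-t\Phi\mid\mu_\tau(J_{\tau'}))=V_{\tau,\tau'}(t),
\end{equation}
the case $\tau'=\tau$ being obvious. Applying $\mu_\tau$ to \eqref{eq:K}, we see that $\tilde e$ satisfies \eqref{eq:e}. Hence $\tilde e=e$.

Finally, the stalks of $J_\tau$ off $T_\tau$ are zero or are the cohomology of tori of positive dimension, so their Euler characteristics vanish. Therefore
\begin{equation}\label{eq:stalk}
e^j_\tau=(-1)^{\dim\tau}\chi(P^j_x)\qquad(x\in T_\tau).
\end{equation}
By Lemma \ref{lem:model}, the stalk of $R\pi_*\CC$ at $x$ is the cohomology of a torus of dimension $|S_\tau|-\dim\tau$. This proves \eqref{eq:alt}.
\end{proof}

\section{Global monodromy at infinity and along the fibers}\label{sec:4}

We now evaluate \eqref{eq:intro} on the two classical kinds of loops. In the decomposition $T_\tau\times N_\tau$ used above, we have
\begin{equation}\label{eq:split}
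g(w,y)=f_\tau(w)+u_{c(w)}(y),
\end{equation}
where $c(w)_a$ is $c_a$ times a monomial in $w$.

\begin{dfn}
A critical point $p\in T_\tau$ of $f_\tau$ is \emph{normally non-degenerate} if $c(p)$ is non-degenerate. We denote by ${\rm Eig}(p)$ the multiset of eigenvalues of the Milnor monodromy of $f_\tau$ at $p$. For $\tau=0$, the point $T_0$ counts as a critical point, with ${\rm Eig}(p)=\{1\}$.
\end{dfn}

The critical point $p$ is isolated by Proposition \ref{prp:exact}, and no condition is imposed on its type. For generic coefficients, every $p$ is normally non-degenerate and ${\rm Eig}(p)=\{(-1)^{\dim\tau}\}$.

\begin{thm}\label{thm:loops}
Let $f$ be non-degenerate at infinity and $j\in\ZZ$.
\begin{enumerate}
\item[\rm(i)] We have
\[
\det(1-t\Psi_j(\alpha_\infty))=\prod_\tau L_\tau(t)^{e^j_\tau},\qquad\dim\widetilde H^{j-1}(F)=\sum_\tau e^j_\tau\Vol(\Gamma_\tau).
\]
\item[\rm(ii)] For $b\in\CC$ we have
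\[
\det(1-t\Psi_j(\alpha_b))=(1-t)^{r_j}\prod_pZ_p^j(t),\qquad Z_p^j(t)=\det(1-t\Phi\mid\varphi_{g,p}(P^j)).
\]
Here $p$ runs over the critical points with value $b$ of all the $f_\tau$, and $r_j$ is determined by the degree in {\rm(i)}. If $p\in T_\tau$ is normally non-degenerate, then
\begin{equation}\label{eq:Z}
Z_p^j(t)=\prod_{\lambda\in{\rm Eig}(p)}\ \prod_{\tau'\supset\tau}V_{\tau,\tau'}(\lambda t)^{e^j_{\tau'}}.
\end{equation}
If $\pi$ is an isomorphism over a neighborhood of $p$, then $Z^j_p=1$ for $j\neq n$, and $Z_p^n(t)=\det(1-t\Phi)$ for the Milnor monodromy $\Phi$ of $f$ at $\pi^{-1}(p)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Proposition \ref{prp:exact}, $H^*(T_\tau,f_\tau^{-1}(z_0))$ is concentrated in degree $\dim\tau$. For $\tau\neq0$ we have $\chi(T_\tau)=0$, so Theorem \ref{thm:LS} gives $\det(1-t\Psi_\tau(\alpha_\infty))=L_\tau(t)$. This also holds for $\tau=0$. Now apply Theorem \ref{thm:main}.

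(ii) The first formula follows from (V2) and Proposition \ref{prp:exact}. The last assertion is clear from the definition of $P^j$. Let $p$ be normally non-degenerate, and take local coordinates $w$ on $T_\tau$ centered at $p$. In \eqref{eq:split}, replace $c(w)$ by $c(sw)$ for $0\le s\le1$. In a fixed neighborhood of $(p,o)$, these functions have no stratified critical point with $y\neq o$, because $c(sw)$ is close to the non-degenerate vector $c(p)$. On $y=o$ they all equal $f_\tau$. By Lemma \ref{lem:const} and (V3),
\[
\varphi_{g,p}(P^j)\simeq\varphi_{f_\tau,p}(\CC[\dim\tau])\otimes\mu_\tau(P^j),
\]
compatibly with monodromy. Now \eqref{eq:K} and \eqref{eq:muJ} give \eqref{eq:Z}.
\end{proof}

\begin{cor}\label{cor:zeta}
For every $f$ non-degenerate at infinity,
\[
\zeta_f^\infty(t)=\prod_{\tau\neq0\ {\rm coordinate}}L_\tau(t)^{(-1)^{\dim\tau-1}}.
\]
If all critical points $p\in T_\tau$ with value $b$ are normally non-degenerate, then
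\[
\zeta_f^b(t)=(1-t)^{\chi(f^{-1}(b))}\prod_p\ \prod_{\lambda\in{\rm Eig}(p)}\ \prod_{\tau'\supset\tau\ {\rm coordinate}}V_{\tau,\tau'}(\lambda t)^{(-1)^{\dim\tau'-1}}.
\]
\end{cor}

\begin{proof}
The zeta function along $\alpha$ is $(1-t)\prod_j\det(1-t\Psi_j(\alpha))^{(-1)^{j-1}}$. Apply Theorem \ref{thm:loops} and \eqref{eq:alt}. For a small disc $D$ around $b$ we have $r_j=\dim H^j(\CC^n,f^{-1}(D))$. Also $\chi(f^{-1}(D))=\chi(f^{-1}(b))$, because the complement of the central fiber is a bundle over a punctured disc. This gives the exponent of $1-t$.
\end{proof}

The first formula is \cite[Theorem 3.5 (i)]{MT1} without the condition $(\ast)$. If $f$ is convenient, then $\pi$ is the identity, and the last assertion of Theorem \ref{thm:loops} (ii) gives \cite[Theorem 3.5 (ii)]{MT1}.

\begin{exa}
Let $\sigma'\subset\RR^3$ be a three-dimensional cone with $\sigma'\setminus\{0\}$ in the open octant. For this cone, the natural map $R\pi_*\CC\to J_{\sigma'}[-3]$ is an isomorphism off the vertex. At the vertex it is $\CC\to H^*((\CC^*)^3)$. Also $P^j=0$ for $j>3$, because $\pi$ is affine. The long exact sequence gives $[P^2]=3[J_0]$ and $[P^3]=[J_{\sigma'}]+2[J_0]$.

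Now let $n=4$ and $\sigma=\varrho\times\sigma'$, where $\varrho$ is the first coordinate ray. By the K\"unneth formula, every non-degenerate $f$ with this cone satisfies
\[
[\widetilde H^2(F)]=3([E_\varrho]-1),\qquad[\widetilde H^3(F)]=[E_\sigma]-[E_{\sigma'}]+2([E_\varrho]-1).
\]
Here $[E_\varrho]-1$ is the reduced permutation representation on the $D$ roots of $f(x_1,0,0,0)=z_0$. So the characteristic polynomial at infinity on $\widetilde H^2(F)$ is $((1-t^D)/(1-t))^3$. Two of these three factors cancel in $\zeta_f^\infty$.
\end{exa}

\section{Monodromy groups}\label{sec:5}

Let $\tau\neq0$ be a face of dimension $k$, and let $\overline X_\tau$ be the projective toric variety of $\Gamma_\tau$. Let $\overline F_\tau\subset\overline X_\tau$ be the closure of $f_\tau^{-1}(z_0)$.

\begin{dfn}
We denote by $W_\tau\subset IH^{k-1}(\overline F_\tau)$ the orthogonal complement of the image of $IH^{k-1}(\overline X_\tau)$. We denote by $m^j_\tau$ the multiplicity of $\IC_\tau$ in $P^j$.
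\end{dfn}

By the hard Lefschetz theorem, the intersection form on $W_\tau$ is non-degenerate. It is $(-1)^{k-1}$-symmetric. The stalk of $\IC_{\tau'}[-\dim\tau']$ on $T_\tau$ lives in even degrees, and its total dimension $g_{\tau,\tau'}$ is the value at $1$ of a toric $g$-polynomial \cite{Fi}. By \eqref{eq:stalk}, the multiplicities are determined by the triangular system
\begin{equation}
e^j_\tau=\sum_{\tau'\supset\tau}(-1)^{\dim\tau'-\dim\tau}g_{\tau,\tau'}\,m^j_{\tau'}.
\end{equation}

\begin{prp}\label{prp:W}
For every $f$ non-degenerate at infinity, $\Psi_j$ and $\bigoplus_{\tau\neq0}W_\tau^{\oplus m^j_\tau}$ have the same non-trivial composition factors, counted with multiplicity.
\end{prp}

\begin{proof}
The representation $\mathcal R(\IC_0)$ is trivial. By exactness, it suffices to compare $\mathcal R(\IC_\tau)$ with $W_\tau$ for $\tau\ne0$. Take the space $\mathcal X$ from the proof of Proposition \ref{prp:exact}, formed for $\Gamma_\tau$. The complexes $R\iota_*\IC_\tau$ and $\IC_{\mathcal X}$ differ only on the strata at infinity, over which $z$ is a proper stratified submersion onto $\CC$. Hence, up to trivial representations, $[\mathcal R(\IC_\tau)]$ equals $\sum_i(-1)^{i-k+1}[IH^i(\overline F_\tau)]$. By the weak Lefschetz theorem and duality, everything in this sum except $W_\tau$ is trivial.
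\end{proof}

\begin{dfn}
A face $\tau\neq0$ is \emph{full} if $A\cap\tau$ generates $M_\tau$ and some point of $A$ lies in the relative interior of $\Gamma_\tau$. For such $\tau$ we put $\GG_\tau={\rm Sp}(W_\tau)$ if $\dim\tau$ is even, and $\GG_\tau={\rm O}(W_\tau)$ if $\dim\tau\geq3$ is odd. If $\dim\tau=1$, we let $\GG_\tau$ be the symmetric group of the fiber of $f_\tau$.
\end{dfn}

For instance, all non-zero faces are full if $\Gamma$ is the $l$-th multiple of a lattice polytope for some $l>n$, and $A$ consists of all its non-zero lattice points.

\begin{thm}\label{thm:group}
Fix $A$. For $(c_a)$ in a dense Zariski open subset of $\CC^A$, the image of $\Pi$ in $\prod_{\tau\,{\rm full}}\GL(W_\tau)$ has Zariski closure $\prod_{\tau\,{\rm full}}\GG_\tau$.

In particular, suppose that every face $\tau\neq0$ with $m^j_\tau>0$ is full. Then the non-trivial irreducible constituents of $\Psi_j$ are these $W_\tau$, with multiplicities $m^j_\tau$. The Zariski closure of the image of $\Psi_j$, modulo its unipotent radical, is the product of these $\GG_\tau$.
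\end{thm}

\begin{proof}
In Steps 1--3 we fix a full face $\tau$ of dimension $k$ and a point $a\in A$ in the relative interior of $\Gamma_\tau$. We write $W=W_\tau$.

\emph{Step 1: a pencil.} The monomials with exponents in $(A\cap\tau)\cup\{0\}$ map $\overline X_\tau$ onto a projective variety $Y$. This map is finite and birational, so $W$ is the space considered in Theorem \ref{thm:radon}. We have $W\neq0$. This is clear for $k=1$, and for $k\geq2$ the interior point gives a class of Hodge type $(k-1,0)$ \cite{Kh}. Also $Y$ is not the whole projective space, since the exponents are affinely dependent. Let $U$ be the space of coefficient vectors whose hyperplanes are transversal to the orbits of $Y$. By Theorem \ref{thm:radon}, $\pi_1(U)$ acts irreducibly on $W$.

Fix generic values for all coefficients except that of $x^a$, which we call $s$. This defines a line $\ell$. The corresponding sections of $T_\tau$ are the fibers $u=s$ of a Laurent polynomial $u$ whose Newton polytope contains $0$ in its interior. Such a $u$ has critical points \cite{Ko}. Hence the dual variety $Y^\vee$ is a hypersurface, and $\ell$ meets it transversally at general points. The line misses the dual varieties of the boundary orbits, since these do not involve $s$.

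At a general point of $Y^\vee$, the hyperplane is tangent to $Y$ at one point, which is a node of the section \cite[Chapter 1]{GKZ}, and it is transversal elsewhere. So the vanishing cycles there have dimension one. By Theorem \ref{thm:radon}, they are the vanishing cycles of $\IC(W)$. Thus the monodromy $\omega$ around $Y^\vee$ satisfies $\rank(\omega-1)=1$.

Let $\NN\subset\GL(W)$ be the image of $\pi_1(\ell\cap U)$. A dense Zariski open subset of $U$ is a fiber bundle whose fibers are such punctured lines. So $\NN$ is normal in the image of $\pi_1(U)$, and hence it is the normal closure of $\omega$. For the same reason, conjugation by $\pi_1(U)$ preserves the $\NN$-conjugacy class of the monodromy $\omega_\infty$ around $s=\infty$.

If $k=1$, then $\NN$ permutes the fiber of $u$ transitively and is generated by transpositions. So $\NN=\GG_\tau$. In Steps 2 and 3 we assume $k\geq2$.

\emph{Step 2: $\omega_\infty$ has exactly one unipotent Jordan block of size $k$.} We use mixed Hodge modules \cite{Sai}. Let $\mathcal W$ be the variation of Hodge structure of weight $k-1$ defined by $W$ on $\ell\cap U$. Let $\mathcal W_{\ell}$ and $\mathcal W_{\PP^1}$ be its non-derived direct images on $\ell$ and on $\ell\cup\{\infty\}$. The group $\NN$ is normal and non-trivial, so it has no invariants in $W$. By self-duality it has no coinvariants either.

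The family of compactified fibers of $u$ is trivial along the toric boundary. As in the proof of Proposition \ref{prp:W}, it follows that $\mathcal W_\ell[1]$ accounts for all the non-constant composition factors with full support in the perverse cohomology of $Ru_*\QQ_{T_\tau}$. No composition factor is supported at a point, because $\mathcal W_\ell[1]$ already accounts for the one-dimensional vanishing cycles. The constant factors are subquotients of the cohomology of a smooth variety of dimension $k-1$, so they have weights at most $2k-2$. The part of weight $2k$ of $H^*(T_\tau)$ is one-dimensional. Taking Euler characteristics in weight $2k$, we get
\[
\dim{\rm Gr}^{\rm wt}_{2k}H^1(\ell,\mathcal W_\ell)=1 .
\]

Let $\psi_1$ be the unipotent part of the limit of $\mathcal W$ at infinity. Since $H^2(\PP^1,\mathcal W_{\PP^1})=0$, there is an exact sequence of mixed Hodge structures
\[
0\to H^1(\PP^1,\mathcal W_{\PP^1})\to H^1(\ell,\mathcal W_\ell)\to{\rm Coker}(\log\omega_\infty\mid\psi_1)(-1)\to0 .
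\]
The first term is pure of weight $k$ \cite{Zu}. A Jordan block of size $l$ contributes to the last term one dimension, of weight $k+l$. This proves the claim.

\emph{Step 3: $\NN$ is Zariski dense in $\GG_\tau$.} Since $\NN$ is normal in an irreducible group, $W=W_1\oplus\dots\oplus W_m$ with irreducible $\NN$-modules $W_i$. None of them is trivial, and each conjugate of $\omega$ acts non-trivially on exactly one of them. So the $W_i$ are pairwise non-isomorphic, and $\pi_1(U)$ permutes them transitively. By Step 1, $\omega_\infty$ has the same Jordan form on every $W_i$. By Step 2, $m=1$. Moreover, a power of $\omega_\infty$ is unipotent and different from $1$. Proposition \ref{prp:groups} now proves the claim.

\emph{Step 4: all faces together.} We may assume $f(0)=0$. Over a dense Zariski open set $\mathcal C\subset\CC^A$, the set $\mathcal U=\{(c,z)\mid c\in\mathcal C,\ z\notin\Sigma(c)\}$ is a fiber bundle, and all $W_\tau$ are local systems on it. For $c\in\mathcal C$, the image of $\Pi$ in $\pi_1(\mathcal U)$ is a normal subgroup.

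For a full face $\tau$, pull back its dual variety $Y^\vee$ to a hypersurface $D_\tau\subset\CC^A\times\CC$. By biduality, $D_\tau$ is not a cylinder in the direction of $z$, because $Y$ does not lie in a coordinate hyperplane. So $\Pi$ contains a meridian of $D_\tau$, and its image in $\pi_1(\mathcal U)$ contains the normal closure $\Pi_\tau$ of this meridian. The map $\pi_1(\mathcal U)\to\pi_1(U)$ is surjective. Hence $\Pi_\tau$ acts on $W_\tau$ through $\NN$, which is dense in $\GG_\tau$.

Again by biduality, $D_\tau$ differs from the dual varieties attached to the other faces of $\Gamma$. So $\Pi_\tau$ acts trivially on $W_{\tau'}$ unless $\tau'\supset\tau$. Descending induction on $\dim\tau$ shows that the closure of the image of $\Pi$ contains each factor $\GG_\tau$. It is contained in their product, so the first assertion holds. The second follows from Proposition \ref{prp:W}.
\end{proof}

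For convenient polynomials we obtain the whole algebraic monodromy group.

\begin{cor}\label{cor:conv}
Let $f$ be convenient with generic coefficients, and let $\sigma=\RR^n_+$ be full. Then $W_\sigma$ is a subrepresentation of $H=\widetilde H^{n-1}(F)$. The Zariski closure of the image of $\Psi_n$ consists of all automorphisms of $H$ which preserve $W_\sigma$, act on it by an element of $\GG_\sigma$, and act trivially on $H/W_\sigma$.
\end{cor}

\begin{proof}
Here $X=\CC^n$ and $H=\mathcal R(\IC_\sigma)$. So the composition factors of $H$ are one copy of $W=W_\sigma$ and trivial ones. Write $H=\bigoplus_b\varphi_b$ as in (V2). The line $\{f-z\}$ meets the singular locus of $\IC(W)$ transversally at general points. By Theorem \ref{thm:radon}, $\alpha_b-1$ therefore has rank $\dim\varphi_b$ on $W$.

On $H$, the operator $\alpha_b-1$ vanishes on the other summands, so its kernel is exactly their sum. Hence $H$ has no invariants, and $W\subset H$. Comparing ranks shows that $(\alpha_b-1)H\subset W$. Thus the closure $G$ of the image lies in the stated group, and it maps onto $\GG_\sigma$.

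The kernel of $G\to\GG_\sigma$ is a $\GG_\sigma$-stable subspace of $\Hom(H/W,W)$. So it equals $\Hom(H/H',W)$ for some $W\subset H'\subset H$. On $H'$ the group $G$ acts through the reductive group $\GG_\sigma$, so $H'$ is the direct sum of $W$ and a trivial representation. As $H$ has no invariants, $H'=W$.
\end{proof}

\begin{rem}\label{rem:hollow}
The interior point is needed, even for convenient polynomials. Let $f=u(x_1,x_2)+x_3v(x_1)$, where $u$ and $v$ are generic of degrees at least $2$. The exponents generate $\ZZ^3$, but $\Gamma$ has no interior lattice point. Since $f$ is affine in $x_3$,
\[
\widetilde H^2(F)\simeq\bigoplus_{v(x_1)=0}\widetilde H^0(\{x_2\mid u(x_1,x_2)=z_0\})
\]
as a representation of $\Pi$. It has one non-trivial constituent for each root of $v$, so $W_\sigma$ is reducible. For faces that are not full, Theorem \ref{thm:main} and Proposition \ref{prp:W} still apply, but we do not determine the monodromy group of $W_\tau$.
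\end{rem}

\end{document}
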